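\documentclass{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\F{\mathbb{F}}
\def\p{\mathfrak{p}}
\def\fa{\mathfrak{a}}
\def\cO{\mathcal{O}}

\begin{document}

\title[Eichler's criterion beyond the square root]{Mirimanoff Polynomials,
Kummer's Congruences, and Eichler's Criterion Beyond the Square Root}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11D41, 11B68, 11R18, 11R29}

\begin{abstract}
We count the Mirimanoff polynomials
\[ \varphi_j(T)=\sum_{n=1}^{p-1} n^{j-1}T^n \]
of odd index that do not vanish at a given element $t\neq 0,\pm1$ of a field of
characteristic $p$. Eichler's argument of 1965 produces about $\sqrt p$ of them.
We produce $(\frac{3}{16}-o(1))\,p^{2/3}/\log p$, uniformly in $t$. This raises
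the exponent in Eichler's criterion from $1/2$ to $2/3$, up to a logarithm: for
$p\geq10^{15}$, Kummer's system of congruences has only trivial solutions as soon
as the index of irregularity is at most $p^{2/3}/(7\log p)$. We deduce criteria of
the same strength for the equation $(x^p+y^p)/(x+y)=z^p$ and for the first case of
Fermat's equation over an arbitrary totally real field.
\end{abstract}

\maketitle

\section{Introduction}

Let $p\geq5$ be a prime, let $B_m$ denote the Bernoulli numbers, and let
\[ \varphi_j(T)=\sum_{n=1}^{p-1} n^{j-1}T^n \qquad (1\leq j\leq p-1) \]
be the \emph{Mirimanoff polynomials}. \emph{Kummer's system of congruences}, in an
unknown $t$ modulo $p$, is
\begin{equation}\label{kummer}
  B_{p-j}\,\varphi_j(t)\equiv0 \pmod p \qquad (j=3,5,\dots,p-2).
\end{equation}
The values $t=0,\pm1$ always satisfy it, and we call them the trivial solutions.
Kummer \cite{kummer} and Mirimanoff \cite{mirimanoff} showed that an integer
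solution of
\begin{equation}\label{fermat}
  x^p+y^p+z^p=0
\end{equation}
with $p\nmid xyz$ (the \emph{first case}) makes $t=-y/x$ a solution of
\eqref{kummer}.

It is an open question whether \eqref{kummer} ever has a nontrivial solution; see
\cite{granville,skula85,skula94}. Wiles's theorem \cite{wiles} does not answer it.
Nor does that theorem cover two Diophantine problems to which the cyclotomic
method applies. One is the equation
\begin{equation}\label{strong}
  \frac{x^p+y^p}{x+y}=z^p ,
\end{equation}
which is the subject of Gras's strong Fermat conjecture \cite{gras,grasqueme}. The
other is \eqref{fermat} over a totally real number field \cite{freitas,hao}.

Let $i(p)$ be the \emph{index of irregularity}, that is, the number of
$B_2,B_4,\dots,B_{p-3}$ that are divisible by $p$. In 1965, Eichler \cite{eichler}
proved the first case of Fermat's theorem under the hypothesis that
$p^{\lfloor\sqrt p\rfloor-1}$ does not divide the relative class number of the
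$p^{\text{th}}$ cyclotomic field. In its later form \cite{bruckner},
\cite[Theorem 6.23]{washington}, the hypothesis reads
\[ i(p)<\sqrt p-2 . \]
Behind this criterion stands the number
\begin{equation}\label{nu}
  \nu(t)=\#\{\, j \text{ odd} : 1\leq j\leq p-2,\ \varphi_j(t)\neq0 \,\},
\end{equation}
defined for $t$ in any field of characteristic $p$. Eichler's argument shows, in
effect, that $\nu(t)$ is at least about $\sqrt p$ when $t\neq0,\pm1$. It compares a
rational function of degree about $N^2$, built from $N$ conjugates, with a zero of
order about $p$, and so it stops at $N\approx\sqrt p$. To our knowledge the
exponent $1/2$ has not been improved since.

We show here that it can be. For $p\geq10^{15}$ and every $t\neq0,\pm1$ we prove
\[ \nu(t)-1>\frac{p^{2/3}}{7\log p}>\sqrt p . \]
In Section \ref{ranksec} we write down a matrix whose rank is at most $2\nu(t)$. In
Section \ref{latticesec} we find that certain of its rows begin with long runs of
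zeros, and that the first nonzero entry corresponds to a lattice point on a line.
Counting these lattice points in Section \ref{mirsec} gives the bound for $\nu(t)$
and the new criterion for \eqref{kummer} (Theorems \ref{main} and
\ref{kummerthm}). Section \ref{fermatsec} treats the equations \eqref{fermat} and
\eqref{strong}. The Diophantine results are criteria, as Eichler's is. They do not
exclude solutions for all $p$, because the known upper bounds for $i(p)$ are of
order $p$.

\section{The rank method}\label{ranksec}

Throughout, $F$ is a field of characteristic $p$ and $t\in F$ is different from
$0,\pm1$. Write $S$ for the set counted in \eqref{nu}, so that $\#S=\nu(t)$. For
$n\in\Z$ put
\[ h(n)=t^n+t^{p-n} . \]
As a linear combination of $t^n$ and $t^{-n}$, this function satisfies
\begin{equation}\label{rec}
  h(n)-(t^e+t^{-e})\,h(n-e)+h(n-2e)=0 \qquad (n,e\in\Z).
\end{equation}
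It is not periodic modulo $p$. Instead,
\begin{equation}\label{jump}
  h(r)-h(p+r)=(1-t^p)(t^r-t^{-r}) ,
\end{equation}
where $1-t^p=(1-t)^p\neq0$. Define $f:\F_p^\times\to F$ by
\[ f(n \bmod p)=h(n) \qquad (1\leq n\leq p-1). \]
Replacing $n$ by $p-n$ in the second half of the sum, we find
\[ \sum_{n=1}^{p-1}f(n)\,n^{j-1}=\left(1+(-1)^{j-1}\right)\varphi_j(t). \]
For $u\in\F_p^\times$, the sum $\sum_{j=1}^{p-1}u^{j-1}$ is $-1$ if $u=1$ and $0$
otherwise. Hence $f$ has the finite Fourier expansion
\begin{equation}\label{fourier}
  f(x)=-2\sum_{j\in S}\varphi_j(t)\,x^{1-j} \qquad (x\in\F_p^\times).
\end{equation}
In particular, $\nu(t)$ is the rank of the matrix $(f(xy))_{x,y\in\F_p^\times}$.
This is the classical K\"onig--Rados description of the rank of a circulant; for
the linear algebra of Kummer's system, see \cite{granville,skula85}.

We now measure how far $f$ is from satisfying \eqref{rec}.

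\begin{definition}
For $s\in\F_p\setminus\{0,1,2\}$ and an integer $1\leq e\leq p-1$, let
\[ C_s(e)=f(se)-(t^e+t^{-e})\,f\big((s-1)e\big)+f\big((s-2)e\big). \]
We call $C_s=(C_s(1),\dots,C_s(p-1))\in F^{p-1}$ the {\bf carry vector} of $s$.
\end{definition}

By \eqref{fourier},
\[ C_s(e)=-2\sum_{j\in S}\varphi_j(t)
   \Big(\big(s^{1-j}+(s-2)^{1-j}\big)\,e^{1-j}
        -(s-1)^{1-j}\,(t^e+t^{-e})\,e^{1-j}\Big). \]
Thus every $C_s$ is a linear combination of the $2\nu(t)$ vectors
\[ \big(e^{1-j}\big)_{e}\quad\text{and}\quad\big((t^e+t^{-e})\,e^{1-j}\big)_{e}
   \qquad(j\in S), \]
which do not depend on $s$. We have shown

\begin{lemma}\label{span}
The carry vectors span a subspace of $F^{p-1}$ of dimension at most $2\nu(t)$.
\end{lemma}

\section{The lattice-point method}\label{latticesec}

We compute the beginning of $C_s$ when $s$ is a fraction with small numerator and
denominator. Let $a$ and $k$ be relatively prime positive integers with
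\begin{equation}\label{ak}
  2k<a\leq p^{1/3},
\end{equation}
and let $s=a/k\in\F_p$. The integers $a$, $a-k$, $a-2k$ lie strictly between $0$
and $p$, so $s\neq0,1,2$. Note also that $p/a+a<p$.

\begin{lemma}\label{entries}
Let $1\leq e<p/a+a$. If
\begin{equation}\label{line}
  ae=p+kr
\end{equation}
for a positive integer $r$, then $C_s(e)=(1-t^p)(t^r-t^{-r})$. If there is no such
$r$, then $C_s(e)=0$.
\end{lemma}

\begin{proof}
Choose $m\in\{0,\dots,k-1\}$ with $ae+mp\equiv0\pmod k$, and put
\[ n=\frac{ae+mp}{k}. \]
The integers $n$, $n-e$, $n-2e$ represent the residues $se$, $(s-1)e$, $(s-2)e$.
First,
\[ n-2e=\frac{(a-2k)e+mp}{k}>0 . \]
Next, since $a(a-k)<a^2\leq p/a$, we have
\[ (a-k)e<(a-k)\left(\frac pa+a\right)=p-\frac{kp}{a}+a(a-k)<p , \]
and therefore
\[ n-e=\frac{(a-k)e+mp}{k}<\frac{p+(k-1)p}{k}=p . \]
So $0<n-2e<n-e<p$. It follows that $f((s-1)e)=h(n-e)$ and $f((s-2)e)=h(n-2e)$, and
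\eqref{rec} gives
\[ C_s(e)=f(se)-h(n). \]
Moreover $0<n<2p$, and $n\neq p$ because $se\neq0$ in $\F_p$. If $n<p$, then
$C_s(e)=0$. If $n=p+r$ with $0<r<p$, then $C_s(e)=h(r)-h(p+r)$, which is given by
\eqref{jump}.

It remains to see that, for a positive integer $r$, the equation $n=p+r$ is
equivalent to \eqref{line}. The former says that $ae=(k-m)p+kr$. As
$ae<p+a^2<2p$, this forces $m=k-1$, which is \eqref{line}. Conversely,
\eqref{line} gives $ae+(k-1)p=k(p+r)$, so that $m=k-1$ and $n=p+r$.
\end{proof}

For example, take $p=127$, $a=5$, $k=2$, so that $s=66$. For $e=25$ the three
residues are $126,101,76$, and for $e=26$ they are $65,39,13$. Both triples are
arithmetic progressions with difference $e$. For $e=27$ the residues are
$4,104,77$, in agreement with $5\cdot27=127+2\cdot4$.

We now locate the first nonzero entry. The positive integers $r$ for which
\eqref{line} has an integer solution $e$ are those with $kr\equiv-p\pmod a$. They
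form a progression $r_0,r_0+a,r_0+2a,\dots$ with $1\leq r_0\leq a$. A common
divisor of $a$ and $r_0$ divides $p$, so $\gcd(a,r_0)=1$. If both $t^{2r_0}=1$ and
$t^{2(r_0+a)}=1$, we would therefore have $t^2=1$, which is excluded.

Let $r(a,k)$ be the least member $r$ of the progression with $t^{2r}\neq1$. We have
just seen that $r(a,k)\leq2a$, and so $k\,r(a,k)<a^2$ by \eqref{ak}. The
corresponding $e$ is thus within the range of Lemma \ref{entries}, and we obtain

\begin{lemma}\label{leading}
Let $a,k$ be relatively prime positive integers satisfying \eqref{ak}. Then
$C_{a/k}\neq0$, and its first nonzero entry is in position
\[ e(a,k)=\frac{p+k\,r(a,k)}{a}, \]
where $1\leq r(a,k)\leq2a$. In particular, $p/a<e(a,k)<p/a+a$.
\end{lemma}

\noindent{\it Remarks.} 1. Carries have a long history in this subject. The
differences $\lfloor(s+1)e/p\rfloor-\lfloor se/p\rfloor$ are the coefficients of
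Fueter's generators of the Stickelberger ideal; see \cite[Section 2]{bm}.

2. Lemma \ref{entries} exchanges the modulus $p$ for the modulus $k$. The error is
counted by the positive solutions of a linear equation, and so it vanishes on an
initial range. Beck, Diaz, and Robins \cite[Section 4]{bdr} use this device to
prove a reciprocity law for Fourier--Dedekind sums.

\section{The Mirimanoff polynomials}\label{mirsec}

Nonzero vectors whose first nonzero entries are in different positions are linearly
independent. We therefore look for many distinct values of $e(a,k)$.

\begin{definition}
A pair $(a,k)$ of positive integers is {\bf admissible} if $a\leq p^{1/3}$ and $k$
is a prime with
\[ \sqrt{2a}<k<\frac a2,\qquad k\nmid a . \]
We denote the number of admissible pairs by $Q(p)$.
\end{definition}

Lemma \ref{leading} applies to every admissible pair. We claim that the map
$(a,k)\mapsto e(a,k)$ is at most two-to-one on these pairs. For
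$2\leq a\leq p^{1/3}$ we have
\[ \frac{p}{a-1}-\frac pa=\frac{p}{a(a-1)}>a , \]
so the intervals $(p/a,\,p/a+a)$ are pairwise disjoint. Hence the number $e=e(a,k)$
determines $a$, and with it the product $k\,r(a,k)=ae-p$. Suppose that three
distinct primes $k_1,k_2,k_3$ gave the same product. Then $k_2k_3$ would divide
$r(a,k_1)$. But $k_2k_3>2a\geq r(a,k_1)$, and the claim follows.

There are thus at least $Q(p)/2$ linearly independent carry vectors, and Lemma
\ref{span} yields
\[ \nu(t)\geq\frac{Q(p)}4 . \]

To estimate $Q(p)$, put $A=\lfloor p^{1/3}\rfloor$. At most one prime greater than
$\sqrt{2a}$ divides $a$, and a prime $k\leq a/2$ that does not divide $a$ is less
than $a/2$. So the number of admissible pairs with a given $a\leq A$ lies between
$\pi(a/2)-\pi(\sqrt{2a})-1$ and $\pi(a/2)$. By the prime number theorem,
\[ Q(p)\sim\frac{A^2}{4\log A}\sim\frac34\,\frac{p^{2/3}}{\log p}
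   \qquad(p\to\infty). \]

Now let $p\geq10^{15}$, so that $A\geq10^5$. We use $\pi(x)>x/\log x$ for
$x\geq17$ \cite[Corollary 1]{rs}, and $\pi(x)\leq x-1$ for $x\geq1$. Since
$\sum_{a=34}^A a=A(A+1)/2-561\geq A^2/2$, we get
\begin{align*}
  Q(p)&\geq\sum_{a=34}^{A}\left(\frac{a}{2\log A}-\sqrt{2A}\right)
       \geq\frac{A^2}{4\log A}\left(1-\frac{4\sqrt2\,\log A}{\sqrt A}\right)\\
      &\geq0.79\,\frac{A^2}{4\log A}
       \geq0.59\,\frac{p^{2/3}}{\log p}.
\end{align*}
In the last step we used $A\geq(1-10^{-5})p^{1/3}$ and $\log A\leq\frac13\log p$.
Finally, $0.59/4>1/7+0.004$ and $p^{2/3}/\log p>10^8$. This proves

\begin{theorem}\label{main}
Let $p\geq5$ be a prime and let $t\neq0,\pm1$ be an element of a field of
characteristic $p$. Then
\[ \nu(t)\geq\frac{Q(p)}{4}=\left(\frac3{16}+o(1)\right)\frac{p^{2/3}}{\log p}. \]
If $p\geq10^{15}$, then
\begin{equation}\label{explicit}
  \frac{Q(p)}4-1>\frac{p^{2/3}}{7\log p}.
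\end{equation}
\end{theorem}

Suppose that $t\in\F_p$ is a nontrivial solution of \eqref{kummer}. Then
$\varphi_1(t)=(t-t^p)/(1-t)=0$, so every $j\in S$ lies between $3$ and $p-2$. For
each such $j$, the system says that $p$ divides $B_{p-j}$. Hence $i(p)\geq\nu(t)$,
and we arrive at

\begin{theorem}\label{kummerthm}
If $i(p)<Q(p)/4$, then Kummer's system \eqref{kummer} has only the solutions
$t\equiv0,\pm1\pmod p$. In particular, this is so if $p\geq10^{15}$ and
\[ i(p)\leq\frac{p^{2/3}}{7\log p}. \]
\end{theorem}

\noindent{\it Remarks.} 1. The excluded values in Theorem \ref{main} are true
exceptions, since $\nu(0)=\nu(-1)=0$ and $\nu(1)=1$. No other condition on the
multiplicative order of $t$ is needed.

2. The same proof handles even indices. Take $h(n)=t^n-t^{p-n}$, so that the
right-hand side of \eqref{jump} becomes $(1-t^p)(t^r+t^{-r})$, and use only odd
$a$. This expression cannot vanish at both $r_0$ and $r_0+a$, for then $t^{2a}=1$
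and $t^{2r_0}=-1$, whereas $(-1)^a\neq1$. So for $t\neq0,1$ there are at least
$(\frac3{32}-o(1))\,p^{2/3}/\log p$ even $j$ with $\varphi_j(t)\neq0$.

3. In characteristic $p$, the value $\varphi_j(t)=\sum_{n=1}^{p-1}t^n/n^{p-j}$ is
the finite polylogarithm of weight $p-j$. Theorem \ref{main} and the preceding
remark may be read as nonvanishing results for these functions.

\section{The Fermat equation}\label{fermatsec}

We pass from $\nu(t)$ to class groups by the logarithmic derivatives of Kummer and
Eichler; compare \cite[Section 3]{gras} and \cite[Theorem 6.23]{washington}. This
step is classical over $\Q$. We give it in full for a totally real base field.

Let $K$ be a totally real number field, and let $\p$ be a prime of $K$ above $p$
that is unramified over $\Q$. Write $\cO_\p$ for the completed local ring and $F$
for its residue field. Let $\zeta$ be a primitive $p^{\text{th}}$ root of unity and
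$L=K(\zeta)$. The minimal polynomial of $\zeta-1$ over $\Q$ is Eisenstein at $\p$.
Hence the Galois group of $L/K$ consists of the maps
$\sigma_b:\zeta\mapsto\zeta^b$ for $1\leq b\leq p-1$, the prime $\p$ is totally
ramified in $L$, and the completed local ring of $L$ above $\p$ is $\cO_\p[\zeta]$.
We have
\begin{equation}\label{local}
  \cO_\p[\zeta]/(p)\cong F[X]/(X-1)^{p-1},\qquad \zeta\mapsto X .
\end{equation}
The ramification index of this local ring over $\Z_p$ is $p-1$, so $L$ contains no
root of unity of order $p^2$. The field $L$ is a CM field, and we denote its
complex conjugation $\sigma_{-1}$ by a bar. Put
\[ \rho_K(p)=\dim_{\F_p}\{\,c\in\operatorname{Cl}(L): c^p=1,\ \bar c=c^{-1}\,\}, \]
the $p$-rank of the minus part of the class group of $L$.

\begin{theorem}\label{classgroup}
Let $\tau\in K$ be a unit at $\p$ whose residue $t\in F$ is not $\pm1$. Suppose
that
\[ \alpha=\frac{1-\tau\zeta}{1-\tau\zeta^{-1}} \]
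generates the $p^{\text{th}}$ power of a fractional ideal of $L$. Then
\[ \rho_K(p)\geq\nu(t)-1\geq\frac{Q(p)}4-1 . \]
\end{theorem}

\begin{proof}
Write $(\alpha)=\fa^p$. Since $\bar\alpha=\alpha^{-1}$, we have
$\bar\fa=\fa^{-1}$. The classes of the ideals $\sigma_b\fa$ thus lie in the group
that defines $\rho_K(p)$, and the subspace
\[ R=\Big\{(c_b)\in\F_p^{\,p-1}:\ \prod_{b=1}^{p-1}(\sigma_b\fa)^{c_b}
   \text{ is principal}\Big\} \]
has codimension at most $\rho_K(p)$.

Take $(c_b)\in R$, lift its entries to integers, and put
$\beta=\prod_b(\sigma_b\alpha)^{c_b}$. Then $\beta=u\gamma^p$ with a unit $u$ and
some $\gamma\in L^\times$, so
\[ \beta^2=\beta/\bar\beta=(u/\bar u)\,(\gamma/\bar\gamma)^p . \]
All conjugates of the unit $u/\bar u$ have absolute value $1$, so it is a root of
unity. Roots of unity of order prime to $p$ are $p^{\text{th}}$ powers. Hence
\[ \beta^2=\zeta^w\delta^p \]
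with $w\in\Z$ and $\delta\in L^\times$. As $t\neq1$, the element $\beta$ is a unit
of $\cO_\p[\zeta]$, and so is $\delta$.

In the ring \eqref{local}, the $p^{\text{th}}$ power of a unit is a nonzero
constant. Therefore the rational function
\[ X^{-w}\prod_b\left(\frac{1-tX^b}{1-tX^{-b}}\right)^{2c_b}\in F(X) \]
is congruent to a nonzero constant modulo $(X-1)^{p-1}$, in the local ring of
$F[X]$ at $X=1$. Let $D=X\,d/dX$. Taking the logarithmic derivative gives
\begin{equation}\label{logder}
  w+2\sum_b c_b\,b\left(\frac{tX^b}{1-tX^b}+\frac{tX^{-b}}{1-tX^{-b}}\right)
  \equiv0 \pmod{(X-1)^{p-2}}.
\end{equation}
Modulo $(X-1)^p=X^p-1$ we have
\[ \frac{tX^{\pm b}}{1-tX^{\pm b}}\equiv\frac1{1-t^p}\sum_{n=1}^{p}t^nX^{\pm bn}. \]
Let $j$ be odd with $3\leq j\leq p-2$. Each application of $D$ lowers the order of
vanishing at $X=1$ by at most one, and $j-1<p-2$. So we may apply $D^{j-1}$ to
\eqref{logder} and put $X=1$. The constant $w$ and the terms with $n=p$ drop out.
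After dividing by $4/(1-t^p)$, we are left with
\begin{equation}\label{moment}
  \varphi_j(t)\sum_b c_b\,b^j=0 .
\end{equation}

Thus $R$ is annihilated by the linear forms $\sum_b c_b b^j$ with
$j\in S\setminus\{1\}$. These forms are linearly independent by Vandermonde's
determinant. So $R$ has codimension at least $\nu(t)-1$, and Theorem \ref{main}
completes the proof.
\end{proof}

Now suppose that $x,y,z\in K$ are units at $\p$ and satisfy \eqref{fermat}. Then
$x+y+z\equiv0\pmod\p$. Since $p\neq3$, the three residues are not all equal, and
after a permutation we may assume $x\not\equiv y\pmod\p$. Also
$x+y\equiv-z\not\equiv0\pmod\p$. Hence the residue of $\tau=-y/x$ is not $\pm1$.

We check the remaining hypothesis of Theorem \ref{classgroup}. Let $v$ be the
normalized valuation at any prime ideal of $L$, and put $v_b=v(x+\zeta^by)$ for $b$
modulo $p$. The difference of any two of the $p$ numbers $x+\zeta^by$ has valuation
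$\lambda=v(y)+v(1-\zeta)$. If some $v_b$ is less than $\lambda$, then all the $v_b$
are equal. Otherwise all are at least $\lambda$, and at most one exceeds $\lambda$.
In either case $p-1$ of them have a common value $\mu$. As
$\prod_b(x+\zeta^by)=-z^p$, the last one equals
\[ p\,v(z)-(p-1)\mu\equiv\mu\pmod p . \]
So $v(\alpha)=v_1-v_{-1}$ is divisible by $p$, and $(\alpha)$ is a $p^{\text{th}}$
power. Together with \eqref{explicit}, this gives

\begin{corollary}\label{totreal}
Let $K$ be a totally real field, and let $\p$ be a prime of $K$ above $p\geq5$ that
is unramified over $\Q$. If $\rho_K(p)<Q(p)/4-1$, then \eqref{fermat} has no
solution $x,y,z\in K$ in units at $\p$. In particular, this is so if
$p\geq10^{15}$ and
\[ \rho_K(p)\leq\frac{p^{2/3}}{7\log p}. \]
\end{corollary}

Finally let $K=\Q$, and let $x,y,z$ be integers satisfying \eqref{strong} with
$\gcd(x,y)=1$ and $p\nmid xy(x^2-y^2)$. A prime ideal dividing two of the numbers
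$x+\zeta^by$, $1\leq b\leq p-1$, divides $(1-\zeta)x$ and $(1-\zeta)y$. It would
then be $(1-\zeta)$, contrary to $p\nmid x+y$. These numbers are thus pairwise
coprime, and their product is $z^p$. So each generates the $p^{\text{th}}$ power of
an ideal, and the proof of Theorem \ref{classgroup} applies with $\tau=-y/x$.

Let $g>0$ be a primitive root modulo $p$. By Stickelberger's theorem
\cite[Section 6.2]{washington}, the element
$\sum_b\lfloor gb/p\rfloor\sigma_b^{-1}$ annihilates the class group of
$\Q(\zeta)$. Its coefficient vector therefore lies in $R$, and \eqref{moment}
becomes
\[ \varphi_j(t)\sum_{b=1}^{p-1}\left\lfloor\frac{gb}{p}\right\rfloor b^{\,p-1-j}
   \equiv0\pmod p \qquad(j=3,5,\dots,p-2). \]
Voronoi's congruence \cite[Proposition 15.2.3]{ir} states that
\[ (g^m-1)B_m\equiv m\,g^{m-1}\sum_{b=1}^{p-1}
   \left\lfloor\frac{gb}{p}\right\rfloor b^{\,m-1}\pmod p \]
for even $m$ with $2\leq m\leq p-3$. Taking $m=p-j$, we recover the classical fact
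that $t=-y/x$ solves \eqref{kummer}. Theorem \ref{kummerthm} now implies

\begin{corollary}\label{strongcor}
Suppose that $i(p)<Q(p)/4$; for $p\geq10^{15}$ it suffices that
$i(p)\leq p^{2/3}/(7\log p)$. Then every integer solution of \eqref{strong} with
$\gcd(x,y)=1$ satisfies $p\mid xy(x^2-y^2)$.
\end{corollary}

\noindent{\it Remarks.} 1. The hypotheses of this type in the literature are
\[ i(p)<\sqrt p-2 \]
for Fermat's equation \cite{bruckner,washington}, and
\[ i(p)<\sqrt p-1 \]
for \eqref{strong} with $y=-1$, the diagonal Nagell--Ljunggren equation \cite{bm}.
For $p\geq10^{15}$ our hypothesis is weaker than both, and it allows an index
larger by a factor of at least $p^{1/6}/(7\log p)$. The gain is asymptotic: for the
primes covered by the tables of irregular primes \cite{hho}, Eichler's hypothesis
already holds.

2. The size of the relative class number bounds $i(p)$ only by about $p/4$. To
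exclude nontrivial solutions of \eqref{kummer} for all large $p$ along these lines,
one would need either a lower bound for $\nu(t)$ of that size, or an upper bound
for $i(p)$ as in Theorem \ref{kummerthm}. We prove neither.

\end{document}
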